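\documentclass{amsart}

\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Closed Sets of Relational Constraints]
{On Characterizing Closed Sets of Relational Constraints
by a Single Minor Formation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Couceiro and Foldes which describes
the Galois closed sets of relational constraints between two arbitrary sets.
The separating function is read off from one minor formation scheme, without
relations of infinite arity and without composition of schemes.
\end{abstract}

\maketitle

\section{Background and Basic Notions}

Geiger \cite{G} and, independently, Bodnarchuk, Kalu\v{z}nin, Kotov and Romov
\cite{BK} described the closed sets of the Galois connection between operations
and relations on a finite set. Arbitrary sets were treated by Szab\'o \cite{Sz}
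and P\"oschel \cite{Po}. In \cite{Pi} Pippenger considered functions from one
finite set to another, with pairs of relations, called constraints, as the dual
objects. His theory has since become a basic tool in the study of promise
constraint satisfaction (see \cite{BG,BBKO}).

In \cite{CF} Couceiro and Foldes carried Pippenger's theory over to sets of any
cardinality. Their main result, Theorem 2 below, describes the closed sets of
constraints. It concerns finite arities only, but its proof passes through an
auxiliary theory of constraints of infinite arity. The same is true of the
derivation from multivalued functions given by Couceiro in \cite{C}. In this
paper the theorem is proved directly from the definitions. We keep the classical
device of a matrix having every $n$-tuple among its rows. The simplification is
to impose on this matrix, all at once, every condition that its columns meet,
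and to test the given constraint itself against the resulting scheme. The proof
is in Section 3 and uses only the notions of the present Section. What it owes
to earlier arguments, and which of their steps it removes, is set out in
Section 4.

Throughout, $A$ and $B$ are non-empty sets. A positive integer $n$ is identified
with $\{0,\ldots,n-1\}$, so that an $n$-tuple is a map defined on $n$. All
arities are positive integers, and juxtaposition of maps means composition.
A \emph{$B$-valued function on $A$} of arity $n$ is a map $f:A^n\rightarrow B$.

A \emph{matrix} with $n$ columns and with rows indexed by a set $X$ is a map
$M:X\rightarrow A^n$. Its \emph{rows} are the tuples $M(x)$, and its
\emph{columns} are the maps $M^t:X\rightarrow A$, $t\in n$, given by
$M^t(x)=M(x)(t)$. Applying $f:A^n\rightarrow B$ to each row then produces the
composite $fM:X\rightarrow B$. For $h:Y\rightarrow X$, the composite $Mh$ is
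again a matrix, and its columns are the maps $M^th$. If $X=m$ and
$R\subseteq A^m$, then $M\prec R$ means that each column of $M$ lies in $R$.

An $m$-ary \emph{$A$-to-$B$ constraint} $(R,S)$ consists of an \emph{antecedent}
$R\subseteq A^m$ and a \emph{consequent} $S\subseteq B^m$. It is
\emph{satisfied} by $f:A^n\rightarrow B$ if
\begin{displaymath}
M\prec R\ \Longrightarrow\ fM\in S
\qquad\textrm{for every } M:m\rightarrow A^n.
\end{displaymath}

\section{Function Classes Defined by Constraints}

So that both sides of the Galois connection are covered, we begin with the
easier one. Here the argument is that of \cite{G,Pi,CF}, and no novelty is
claimed for it.

For $f:A^k\rightarrow B$ and $l:k\rightarrow n$, the $n$-ary function
$f_l({\bf a})=f({\bf a}l)$ arises from $f$ by \emph{simple variable
substitution}. A class $\mathcal{K}$ of functions is \emph{locally closed} if it
contains each $f:A^n\rightarrow B$ that agrees, on every finite subset of $A^n$,
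with some $n$-ary member of $\mathcal{K}$. A set of constraints \emph{defines}
the class of functions satisfying all its members.

\begin{theorem}\emph{\bf (Couceiro and Foldes)}
For non-empty sets $A$ and $B$ and a class $\mathcal{K}$ of $B$-valued functions
on $A$, these two conditions are equivalent:
\begin{itemize}
\item[(i)] $\mathcal{K}$ is closed both locally and under simple variable
substitutions;
\item[(ii)] some set of $A$-to-$B$ constraints defines $\mathcal{K}$.
\end{itemize}
\end{theorem}

\begin{proof}
For $M:m\rightarrow A^n$ and $l:k\rightarrow n$, let $M_l$ be the matrix with
columns $M^{l(0)},\ldots,M^{l(k-1)}$. Then $f_lM=fM_l$ for every $k$-ary $f$.

$(ii)\Rightarrow(i)$: As $M\prec R$ implies $M_l\prec R$, each constraint
satisfied by $f$ is satisfied by $f_l$. Local closure holds because $fM$ depends
only on the values of $f$ at the finitely many rows of $M$.

$(i)\Rightarrow(ii)$: Let $g\notin\mathcal{K}$ be $n$-ary. By local closure
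there is a matrix $M:m\rightarrow A^n$ such that $gM$ lies outside
$S=\{fM: f\in\mathcal{K},\ f\textrm{ $n$-ary}\}$. If $R$ is the set of columns
of $M$, then $g$ violates $(R,S)$. Every matrix $N\prec R$ has the form $M_l$,
so $fN=f_lM\in S$ for each $f\in\mathcal{K}$ of the appropriate arity. Thus all
members of $\mathcal{K}$ satisfy $(R,S)$, and the constraints obtained in this
way define $\mathcal{K}$.
\end{proof}

\section{Constraint Sets Characterized by Functions}

We first recall the closure conditions of \cite{CF}. Let $m$ be a positive
integer and let $X=m\cup V$, where $V$ is any set of \emph{indeterminates},
containing no ordinal. A \emph{minor formation scheme} is a non-empty, possibly
infinite, family of maps $h_j:n_j\rightarrow X$, $j\in J$. For each $j\in J$ let
$(R_j,S_j)$ be an $n_j$-ary constraint. An $m$-ary constraint $(R,S)$ is a
\emph{conjunctive minor} of the family $(R_j,S_j)_{j\in J}$ via this scheme if
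\begin{itemize}
\item[(a)] each member of $R$ extends to a map $\alpha:X\rightarrow A$ such that
$\alpha h_j\in R_j$ for all $j\in J$;
\item[(b)] whenever $\beta:X\rightarrow B$ is such that $\beta h_j\in S_j$ for
all $j\in J$, the restriction $\beta|_m$ lies in $S$.
\end{itemize}
In the language of \cite{CF}, (a) makes $R$ a restrictive conjunctive minor,
(b) makes $S$ an extensive conjunctive minor, and $\alpha|_V$ and $\beta|_V$ are
the Skolem maps.

\begin{lemma}
A function which satisfies all members of a non-empty family of constraints also
satisfies each conjunctive minor of that family.
\end{lemma}

\begin{proof}
In the above notation, let $f:A^n\rightarrow B$ satisfy every $(R_j,S_j)$, and
let $M:m\rightarrow A^n$ with $M\prec R$. Extending each column of $M$ as in
(a), we obtain a matrix $W:X\rightarrow A^n$ such that $W|_m=M$ and
$Wh_j\prec R_j$ for all $j$. Hence $fWh_j\in S_j$ for all $j$, and (b), applied
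to $\beta=fW$, gives $fM\in S$.
\end{proof}

A set $\mathcal{T}$ of constraints is \emph{closed under conjunctive minors} if
it contains the conjunctive minors of all non-empty families of its members.
A \emph{relaxation} of $(R,S)$ is a constraint $(R',S')$ of the same arity with
$R'\subseteq R$ and $S'\supseteq S$; a function violating a relaxation of
$(R,S)$ violates $(R,S)$ too. The set $\mathcal{T}$ is \emph{locally closed} if
each constraint outside $\mathcal{T}$ has a relaxation with finite antecedent
which is outside $\mathcal{T}$. The \emph{binary equality constraint} is the
pair $(=_A,=_B)$ of equality relations, and the \emph{empty constraint} is
$(\emptyset,\emptyset)$, whose arity will play no role. A set $\mathcal{F}$ of
functions \emph{characterizes} the set of constraints satisfied by all members
of $\mathcal{F}$.

\begin{theorem}\emph{\bf (Couceiro and Foldes)}
For non-empty sets $A$ and $B$ of any cardinalities and a set $\mathcal{T}$ of
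$A$-to-$B$ constraints, these two conditions are equivalent:
\begin{itemize}
\item[(i)] the binary equality constraint and the empty constraint belong to
$\mathcal{T}$, and $\mathcal{T}$ is closed both locally and under conjunctive
minors;
\item[(ii)] some set of $B$-valued functions on $A$ characterizes $\mathcal{T}$.
\end{itemize}
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$: Let $\mathcal{F}$ characterize $\mathcal{T}$. No function
violates the equality constraint or the empty constraint, and Lemma 1 gives
closure under conjunctive minors. If $(R,S)\notin\mathcal{T}$, then $fM\notin S$
for some $f\in\mathcal{F}$ and $M\prec R$. Replacing $R$ by the finite set of
columns of $M$ yields a relaxation outside $\mathcal{T}$.

$(i)\Rightarrow(ii)$: Let $(R,S)\notin\mathcal{T}$ be $m$-ary. We find a
function $g$ that satisfies all members of $\mathcal{T}$ and violates $(R,S)$.
It will follow that $\mathcal{T}$ is characterized by the set of all functions
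satisfying its members. By local closure we may assume that $R$ is finite, say
with $n$ elements. Here $n\geq 1$, since $(\emptyset,S)$ is a conjunctive minor
of the empty constraint, (a) and (b) being vacuous in that case.

Let $V$ be a copy of $A^n$ and let $X=m\cup V$. Form a matrix
$W:X\rightarrow A^n$ such that the columns of $W|_m$ are the $n$ members of $R$
and the rows indexed by $V$ run through $A^n$. In particular, $W$ is surjective.

Let $J$ be the set of \emph{all} triples $j=(R_j,S_j,h_j)$ in which $(R_j,S_j)$
is a member of $\mathcal{T}$, of arity $n_j$ say, and $h_j:n_j\rightarrow X$ is
a map with $Wh_j\prec R_j$. This set is non-empty, as the equality constraint
with a constant map shows. By the definition of $J$, the columns of $W$ are
extensions of the kind required in (a). But $(R,S)$, being outside
$\mathcal{T}$, is not a conjunctive minor of $(R_j,S_j)_{j\in J}$. So (b) fails:
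there is a map $\beta:X\rightarrow B$ with $\beta|_m\notin S$ such that, for
every $(P,Q)\in\mathcal{T}$, of any arity $k$, and every $h:k\rightarrow X$,
\begin{equation}\label{key}
Wh\prec P\ \Longrightarrow\ \beta h\in Q.
\end{equation}

For the equality constraint, (\ref{key}) says that $W(x)=W(y)$ implies
$\beta(x)=\beta(y)$. Hence $\beta=gW$ for some $g:A^n\rightarrow B$. As $W$ is
surjective, every matrix $N:k\rightarrow A^n$ has the form $Wh$, and then
$gN=\beta h$. Thus (\ref{key}) says that $g$ satisfies every member of
$\mathcal{T}$. Finally, $W|_m\prec R$ while $gW|_m=\beta|_m\notin S$, so $g$
violates $(R,S)$.
\end{proof}

\section{Comparison with Earlier Proofs}

Lemma 1 and the implication $(ii)\Rightarrow(i)$ are proved in essence as in
\cite{CF}. Viewing a matrix as the map that lists its rows merely replaces the
rules for concatenation and piecewise sum by the associativity of composition.

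For the converse, the matrix $W$ and the definition of $g$ by $gW=\beta$ also
come from \cite{CF}. The difference lies in how $\beta$ is found. In \cite{CF}
the columns of $W$ are made the antecedent of a constraint, whose arity is
infinite when $A$ is. This calls for minors of arbitrary ordinal arity, a
composition of schemes together with a transitivity theorem for it (Claim 1
there), and an enlargement $\mathcal{T}^{\infty}$ of $\mathcal{T}$ whose finitary
part must be identified (Fact 1 there). The map $\beta$ is then obtained by a
projection and an intersection of consequents, and two further minor formations
show that $g$ is well defined and that it satisfies $\mathcal{T}$. None of these
steps occurs above. The infinitely many rows of $W$ serve only as
indeterminates, which the definition of a conjunctive minor already allows, and
both properties of $g$ are instances of (\ref{key}). Moreover $A^n$ need not be
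well ordered, and our proof of Theorem 2 does not use the axiom of choice.

The closest argument known to us is the classical one which takes the elements
of $A^n$ as variables and writes down the conditions for an assignment to be a
function preserving given relations. It goes back to \cite{BK,G}, and is known
as the indicator construction in constraint satisfaction \cite{JCG}. Our scheme
is a form of this construction, and we claim no credit for the underlying idea.
It has been used for pairs of relations on finite sets \cite{BG,BBKO} and, by
way of general superposition, for relations \cite{Po} and for nested pairs of
relations \cite{Be} on one arbitrary set.

Those results do not cover Theorem 2 as stated. In their line of argument one
first constructs an auxiliary relation, made of the tables of all admissible
$n$-ary functions or of their values on given rows, proves it definable, and then
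recovers the given relation from it. For infinite $A$ the full tables have
infinite arity. General superposition avoids this, but it must then be expressed
by conjunctive minors, as is done for relations in Theorem 6 of \cite{CF}. In
Section 3 there is no auxiliary relation to compute and no such translation to
make. Because $J$ consists of everything that is true of the columns of $W$,
condition (a) holds by definition, and the equalities that tie the first $m$ rows
to the others are present without being constructed.

\section{Multivalued Functions and the Role of Equality}

Apart from making $J$ non-empty, the equality constraint served only to make $g$
single-valued. Omitting it gives an equally short proof of a theorem which was
obtained in \cite{C} by means of infinitary constraints.

A \emph{total multivalued function} $f$ of arity $n$ assigns a non-empty subset
of $B$ to each member of $A^n$. For $M:X\rightarrow A^n$, let $f[M]$ be the set
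of maps $\beta:X\rightarrow B$ with $\beta(x)\in f(M(x))$ for all $x\in X$. Such
an $f$ \emph{satisfies} $(R,S)$ if $M\prec R$ implies $f[M]\subseteq S$.

\begin{theorem}\emph{\bf (Couceiro)}
For non-empty sets $A$ and $B$ and a set $\mathcal{T}$ of $A$-to-$B$
constraints, these two conditions are equivalent:
\begin{itemize}
\item[(i)] the unary constraint $(A^1,B^1)$ and the empty constraint belong to
$\mathcal{T}$, and $\mathcal{T}$ is closed both locally and under conjunctive
minors;
\item[(ii)] some set of total multivalued functions characterizes $\mathcal{T}$.
\end{itemize}
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$: The two constraints named in $(i)$ are never violated, and
local closure follows as in Theorem 2. Let $f$ satisfy every member of a family
$(R_j,S_j)_{j\in J}$ having $(R,S)$ as a conjunctive minor, and let $M\prec R$
and ${\bf b}\in f[M]$. Extend $M$ to $W$ as in Lemma 1. Since $f$ is total, the
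axiom of choice extends $\bf b$ to some $\beta\in f[W]$. Then
$\beta h_j\in f[Wh_j]\subseteq S_j$ for all $j$, and so ${\bf b}\in S$ by (b).

$(i)\Rightarrow(ii)$: Given an $m$-ary constraint $(R,S)\notin\mathcal{T}$,
follow the proof of Theorem 2 up to (\ref{key}); the set $J$ is now non-empty
because $(A^1,B^1)\in\mathcal{T}$. Put
\begin{displaymath}
g({\bf a})=\{\beta(x): x\in X,\ W(x)={\bf a}\}.
\end{displaymath}
Since $W$ is surjective, $g$ is total. Let $(P,Q)\in\mathcal{T}$ be $k$-ary, and
let $N\prec P$ and ${\bf c}\in g[N]$. For each $i\in k$ there is $h(i)\in X$ with
$W(h(i))=N(i)$ and $\beta(h(i))={\bf c}(i)$. Then $Wh=N$, so
${\bf c}=\beta h\in Q$ by (\ref{key}). Thus $g$ satisfies every member of
$\mathcal{T}$. It violates $(R,S)$, because $W|_m\prec R$ and $\beta|_m$ lies in
$g[W|_m]$ but not in $S$.
\end{proof}

\begin{thebibliography}{BBKO}

\bibitem[BBKO]{BBKO} L. Barto, J. Bul\'in, A. Krokhin, J. Opr\v{s}al,
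\emph{Algebraic approach to promise constraint satisfaction},
J. ACM {\bf 68} (2021), Article 28; arXiv:1811.00970.

\bibitem[Be]{Be} M. Behrisch, \emph{Galois theory for semiclones},
Algebra Universalis {\bf 76} (2016), 385--413; arXiv:1509.06355.

\bibitem[BKKR]{BK} V. G. Bodnarchuk, L. A. Kalu\v{z}nin, V. N. Kotov, B. A. Romov,
\emph{Galois theory for Post algebras I, II},
Cybernetics {\bf 5} (1969), 243--252, 531--539.

\bibitem[BG]{BG} J. Brakensiek, V. Guruswami,
\emph{Promise constraint satisfaction: algebraic structure and a symmetric
Boolean dichotomy}, SIAM J. Comput. {\bf 50} (2021), 1663--1700.

\bibitem[C]{C} M. Couceiro,
\emph{Galois connections for generalized functions and relational constraints},
Contributions to General Algebra {\bf 16} (2005), 35--54; arXiv:1508.01567.

\bibitem[CF]{CF} M. Couceiro, S. Foldes,
\emph{On closed sets of relational constraints and classes of functions closed
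under variable substitutions},
Algebra Universalis {\bf 54} (2005), 149--165; arXiv:1508.01558.

\bibitem[G]{G} D. Geiger, \emph{Closed systems of functions and predicates},
Pacific J. Math. {\bf 27} (1968), 95--100.

\bibitem[JCG]{JCG} P. Jeavons, D. Cohen, M. Gyssens,
\emph{How to determine the expressive power of constraints},
Constraints {\bf 4} (1999), 113--131.

\bibitem[Pi]{Pi} N. Pippenger, \emph{Galois theory for minors of finite functions},
Discrete Math. {\bf 254} (2002), 405--419.

\bibitem[Po]{Po} R. P\"oschel,
\emph{A general Galois theory for operations and relations and concrete
characterization of related algebraic structures},
Report R-01/80, Zentralinstitut f\"ur Mathematik und Mechanik, Berlin, 1980.

\bibitem[Sz]{Sz} L. Szab\'o,
\emph{Concrete representation of related structures of universal algebras I},
Acta Sci. Math. (Szeged) {\bf 40} (1978), 175--184.

\end{thebibliography}

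\end{document}
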